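# Popular Arborescences and Common Bases with Arbitrary Voting Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each non-root vertex of a rooted digraph has a voting weight and a partial order on the edges entering it. An arborescence is *popular* if no other arborescence defeats it in a weighted election. For equal weights, Kavitha, Makino, Schlotter, and Yokoi showed how to find a popular arborescence, and more generally a popular common base of a partition matroid and an arbitrary matroid, in polynomial time. For unequal weights the best known bound was pseudo-polynomial.

We give a strongly polynomial algorithm. It handles arbitrary weights, arbitrary skew-symmetric comparison margins, and forced or forbidden elements. The main step is a monotone operator, computable by matroid intersection, whose fixed points are exactly the dual certificates of popularity. This operator allows us to apply the recent polynomial-time algorithm for $\ell_\infty$-contractions. We also show that weighted popular assignments with strict rankings already encode mean-payoff games, which explains the need for such a tool. For popular common independent sets with weights and partial orders, we give a combinatorial algorithm that avoids it.

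## 1 Introduction

Consider a digraph $G=(V\cup\{r\},E)$ with root $r$. Each $v\in V$ is a voter, with a rational weight $w_v>0$ and a strict partial order $\succ_v$ on the set $\delta(v)$ of edges entering $v$. An arborescence $A$ rooted at $r$ gives each voter one edge $A(v)\in\delta(v)$. Let $\phi(A,B)$ be the total weight of the voters with $A(v)\succ_v B(v)$.

**Definition 1.1.** An arborescence $B$ *defeats* $A$ if $\phi(B,A)>\phi(A,B)$. An arborescence that is defeated by none is *popular*.

The weights affect whether a solution exists. Take $V=\{a,b,c\}$ with
$$(b,a)\succ_a(c,a)\succ_a(r,a),\qquad (a,b)\succ_b(c,b)\succ_b(r,b),\qquad (a,c)\succ_c(r,c).$$
Describe an arborescence by the parents of $a,b,c$. The Pareto-optimal ones are $(b,r,a)$, $(b,c,r)$, $(r,a,a)$, and $(c,a,r)$. With equal weights, the first is popular. With weights $2,2,1$, each is defeated by the next in cyclic order, so there is no popular arborescence.

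Kavitha, Makino, Schlotter, and Yokoi [14] solved the case of equal weights in polynomial time. Our first result removes that restriction.

**Theorem 1.1.** *For arbitrary voting weights and partial order preferences, one can find a popular arborescence, or decide that none exists, in strongly polynomial time.*

**Common bases and general votes.** As in [14], the result holds for matroids. Let $E$ be partitioned into classes $\delta(v)$, $v\in V$, and put $n=|V|$ and $m=|E|$. Let $M$ be a matroid of rank $n$ on $E$, given by an independence oracle. A set is *colorful* if it meets each class at most once. A *common base* is a colorful base of $M$. Arborescences, assignments (perfect bipartite matchings), and colorful spanning trees using every color are examples.

We also generalize the preferences. For $e,f\in\delta(v)$, a rational number $\mathsf{vote}(e,f)$ measures the support of $v$ for replacing $f$ by $e$. We assume only that
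$$\mathsf{vote}(e,e)=0\qquad\text{and}\qquad \mathsf{vote}(e,f)+\mathsf{vote}(f,e)\ge0. \tag{1}$$
A common base $A$ is *popular* if every common base $B$ satisfies
$$\Delta(B,A):=\sum_{v\in V}\mathsf{vote}(B(v),A(v))\le0.$$
Weighted voters are the case where $\mathsf{vote}(e,f)$ is $w_v$ if $e\succ_v f$, is $-w_v$ if $f\succ_v e$, and is $0$ otherwise.

**Theorem 1.2.** *Suppose the votes satisfy (1), and let $E^+,E^-\subseteq E$. In strongly polynomial time, one can find a popular common base that contains $E^+$ and avoids $E^-$, or decide that none exists.*

Theorem 1.1 is the special case of a graphic matroid. Condition (1) permits cyclic preferences. It also permits uncertain weights: the votes $h_v$ for an improvement and $-l_v$ for a deterioration express popularity under every choice of weights $w_v\in[l_v,h_v]$.

The inequality in (1) cannot simply be dropped. The votes $1$ and $-k$ express that the unpopularity factor is at most $k$, and minimizing this factor is NP-hard for matchings [17].

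The proof of Theorem 1.2 uses one recent result as a black box. This is the polynomial-time computation of approximate fixed points of $\ell_\infty$-contractions, from the 2026 preprints [8, 16, 21], stated below as Fact 3.1. The resulting polynomial has very large degree. The next two theorems do not use that result.

**Popular colorful forests.** In the *popular common independent set* problem, all colorful independent sets compete, and each voter prefers any element to receiving nothing. Matchings, branchings, and colorful forests are special cases.

**Theorem 1.3.** *For weighted voters with partial order preferences, the popular common independent set problem is solved by a combinatorial, strongly polynomial algorithm that makes $O((m+n)^2)$ unweighted matroid intersection computations. For weak rankings, the convex hull of the popular common independent sets is a projection of a face of a matroid intersection polytope, and one of minimum cost can be found in polynomial time.*

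**Mean-payoff games.** A similarly elementary algorithm for common bases would have a considerable consequence.

**Theorem 1.4.** *Deciding the winner of a mean-payoff game reduces in polynomial time to deciding whether a popular assignment exists, for weighted voters with strict rankings.*

The reduction is a direct gadget construction. Thus any polynomial algorithm for weighted popular common bases also solves mean-payoff games, for which polynomial time was reached only in 2026 (see [4]).

### 1.1 Background

Polynomial algorithms for equal weights were given for matchings by Abraham et al. [1], and for branchings and assignments by Kavitha et al. [12, 13]. The algorithm of [14] unifies them. Csáji et al. [7] extended it to popularity among solutions of maximum utility, still with one vote per voter.

Mestre [18] introduced weighted voters and solved the matching case. Natsui and Takazawa [20] treated branchings under a restriction on the weights, and asked about unrestricted weights with partial orders. Theorem 1.3 answers their question. The results closest to ours are compared below, where $W$ bounds the absolute values of the votes.

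| Source | Solutions | Votes | Running time |
|---|---|---|---|
| Kavitha et al. [14] | common bases | partial orders, equal weights | polynomial |
| Csáji [6, Theorem 15] | common bases | integral, skew-symmetric | $O(n^2W)$ weighted matroid intersections |
| Iwamasa et al. [11] | common independent sets | total orders, any weights | polynomial |
| Theorem 1.2 | common bases | any satisfying (1) | strongly polynomial |

Common independent sets reduce to common bases (see Section 4), so the last row includes the problems in the other three. The polyhedral part of Theorem 1.3 was proved for equal weights in [14].

### 1.2 An overview of the algorithm

**Dual certificates.** Following [6, 12, 14], we certify popularity by integer levels on the elements. The algorithms in those papers start with all levels at the bottom and raise them in unit steps. With binary weights, the range of levels is exponential.

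**A monotone operator.** We call a level vector a *capped certificate* if it meets the requirements of a certificate except at the elements that have reached a given ceiling. We show that above any vector $p$ there is a least capped certificate with ceiling $p+\mathbf 1$. Call it $T(p)$. The operator $T$ is efficiently computable, is monotone, and commutes with adding a constant. Its fixed points are the certificates.

**Finding a fixed point.** Three standard devices turn $T$ into a contraction. We interpolate it as in the Lovász extension [15], deduce nonexpansiveness from monotonicity as in [5], and apply a discount as is done for mean-payoff games [23]. An approximate fixed point can then be rounded to an exact certificate, if there is one.

**Organization of the paper.** Section 2 develops certificates and capped certificates. Theorems 1.2, 1.3, and 1.4 are proved in Sections 3, 4, and 5, respectively.

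## 2 Dual Certificates

Forcing $e\in\delta(v)$ is the same as forbidding the rest of $\delta(v)$, so we assume $E^+=\emptyset$. We delete the loops of $M$, since they lie in no base. Until the end of Section 3, the votes are integers of absolute value at most $W$, where $W\ge1$ is an integer.

Inequalities, minima, and floors of vectors are taken coordinatewise. We abbreviate $\{e\in E:p(e)\le t\}$ to $\{p\le t\}$, and similarly for other conditions.

For $p\in\mathbb Z^E$, the bases of $M$ of minimum $p$-weight are the bases of the matroid
$$M_p=\bigoplus_t\,\bigl(M|\{p\le t\}\bigr)/\{p<t\}.$$
Write $\operatorname{rank}_p$ and $\operatorname{span}_p$ for its rank and span functions, and $\operatorname{span}$ for the span function of $M$. We use the following standard facts (see [22]). A base $A$ of $M$ is a base of $M_p$ if and only if $p(e)\ge p(a)$ whenever $A-a+e$ is a base. Moreover,
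$$e\in\operatorname{span}_p(X)\iff e\in\operatorname{span}\bigl(\{p<p(e)\}\cup(X\cap\{p=p(e)\})\bigr), \tag{2}$$
$$X\text{ spans }M_p\iff \{p\le t\}\subseteq\operatorname{span}(X\cap\{p\le t\})\ \text{ for all }t. \tag{3}$$

An element $a\in\delta(v)\setminus E^-$ is *admissible* for $p$ if
$$p(a)\ge p(e)+\mathsf{vote}(e,a)\qquad\text{for all }e\in\delta(v). \tag{4}$$
Let $E(p)$ be the set of admissible elements. We call $p$ a *certificate* if $E(p)$ contains a colorful set $A$ that spans $M_p$. Since $|A|\le n$, such a set is a common base and a base of $M_p$. We then say that $p$ *certifies* $A$.

The first lemma is the analogue of the characterizations in [6, 14], with vectors in place of chains.

**Lemma 2.1.** *A common base $A$ avoiding $E^-$ is popular if and only if some $p$ certifies it. In that case $p$ can be chosen with $0\le p\le nW\mathbf 1$.*

*Proof.* If $p$ certifies $A$, then summing (4) gives, for every common base $B$,
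$$\Delta(B,A)\le p(A)-p(B)\le0. \tag{5}$$

Conversely, let $A$ be popular, and put $\mathsf{wt}(e)=\mathsf{vote}(e,A(v))$ for $e\in\delta(v)$. Then $A$ is a common base of maximum weight. By Frank's weight splitting theorem [9], there is an integral $p$ such that $A$ minimizes $p$ over the bases of $M$ and maximizes $\mathsf{wt}+p$ over the bases of the partition matroid. The latter condition is (4) for each $a=A(v)$.

To bound $p$, first lower each $e\notin A$ to the largest level of an element $a\in A$ for which $A-a+e$ is a base. Such an $a$ exists because $e$ is not a loop. The vector still certifies $A$, and now takes at most $n$ values.

Next, shrink to $W$ each gap between consecutive values that exceeds $W$, and shift the least value to $0$. The order of the levels is unchanged, and hence so is $M_p$. A nonpositive difference $p(a)-p(e)$ does not decrease. A positive one is either unchanged or still at least $W$. Thus (4) is preserved. ∎

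The next lemma compares two level vectors on the set where they agree.

**Lemma 2.2.** *Let $p\le q$ be integer vectors, and let $Z=\{p=q\}$.*

*(a) If $a\in E(q)\cap Z\cap\delta(v)$, then $a\in E(p)$ and $E(p)\cap\delta(v)\subseteq Z$.*

*(b) Let $I\subseteq E(p)$ and $J\subseteq E(q)$ be colorful, and let $X\subseteq E$ be such that $J\cup X$ spans $M_q$. Then there is a colorful $I'\subseteq E(p)$ with*
$$I\cup Z\subseteq\operatorname{span}_p\bigl(I'\cup(X\cap Z)\bigr).$$

*Proof.* (a) For $e\in\delta(v)$ we have $p(a)=q(a)\ge q(e)+\mathsf{vote}(e,a)\ge p(e)+\mathsf{vote}(e,a)$. Hence $a\in E(p)$. If $b\in E(p)\cap\delta(v)$, then by (1),
$$p(b)\ge q(a)+\mathsf{vote}(a,b)\ge q(b)+\mathsf{vote}(b,a)+\mathsf{vote}(a,b)\ge q(b).$$
Hence $b\in Z$.

(b) Let $e\in Z$ and $t=p(e)=q(e)$. By (3), the set $(J\cup X)\cap\{q\le t\}$ spans $e$ in $M$. Each $f$ in this set has either $p(f)<t$ or $p(f)=q(f)=t$. Therefore (2) gives
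$$Z\subseteq\operatorname{span}_p\bigl((J\cup X)\cap Z\bigr). \tag{6}$$

Form $I'$ from $J\cap Z$ by adding the elements of $I$ whose classes do not meet $J\cap Z$. This set is colorful, and it lies in $E(p)$ by (a). Also by (a), every element of $I$ that was not added belongs to $Z$. The claim now follows from (6). ∎

**Definition 2.1.** Let $u\in\mathbb Z^E$. An integer vector $q\le u$ is a *$u$-capped certificate* if there is a colorful $J\subseteq E(q)$ such that $J\cup\{q=u\}$ spans $M_q$. We call $J$ a *witness* for $q$.

The vector $u$ itself is a $u$-capped certificate, and so is every certificate $q\le u$.

**Lemma 2.3.** *If $q$ is a $u$-capped certificate and $u'\le u$ is integral, then $\min(q,u')$ is a $u'$-capped certificate.*

*Proof.* Put $p=\min(q,u')$. Apply Lemma 2.2(b) with $I=\emptyset$, a witness $J$ for $q$, and $X=\{q=u\}$. Both $X$ and $E\setminus Z$ are contained in $\{p=u'\}$. Hence $I'\cup\{p=u'\}$ spans $M_p$. ∎

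## 3 The Algorithm

We start with a subroutine that computes least capped certificates.

> **Algorithm 1.** $\mathrm{Raise}(p,u)$, for integer vectors $p\le u$.
>
> 1. Let $K=\{p=u\}$. Find a colorful $I\subseteq E(p)$ that maximizes $\operatorname{rank}_p(I\cup K)$.
> 2. If $I\cup K$ spans $M_p$, return $p$.
> 3. Increase $p$ by one on $E\setminus\operatorname{span}_p(I\cup K)$, and go to line 1.

Line 1 is an unweighted intersection of $M_p/K$ with the partition matroid, both restricted to $E(p)\setminus K$.

**Lemma 3.1.** *$\mathrm{Raise}(p,u)$ returns the coordinatewise least $u$-capped certificate $p'\ge p$. It executes line 1 at most $1+\|p'-p\|_1$ times.*

*Proof.* Let $q$ be any $u$-capped certificate above the input vector. We show that $p\le q$ holds throughout the run.

Suppose it holds at line 1, and let $Z=\{p=q\}$. Apply Lemma 2.2(b) to the set $I$ found there, a witness $J$ for $q$, and $X=\{q=u\}$. Since $p\le q\le u$, we have $X\cap Z=K$. By the choice of $I$,
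$$\operatorname{rank}_p(I\cup K\cup Z)\le\operatorname{rank}_p(I'\cup K)\le\operatorname{rank}_p(I\cup K).$$
So $Z\subseteq\operatorname{span}_p(I\cup K)$. Line 3 therefore raises only elements with $p(e)<q(e)$, and $p\le q$ is preserved.

In particular $p\le u$ throughout. Each execution of line 3 raises some coordinate, so the procedure stops within the stated bound. By line 2, its output is a $u$-capped certificate. ∎

**The operator.** For $p\in\mathbb Z^E$ and $x\in\mathbb R^E$, define
$$T(p)=\mathrm{Raise}(p,p+\mathbf 1),\qquad \Phi(x)=\int_0^1T(\lfloor x+\theta\mathbf 1\rfloor)\,d\theta.$$
One evaluation of $T$ takes at most $m+1$ matroid intersections. As $\theta$ ranges over $[0,1)$, the vector $\lfloor x+\theta\mathbf 1\rfloor$ takes at most $m+1$ values, which we call the *roundings* of $x$. They occur on intervals determined by the fractional parts of $x$. Hence $\Phi$ can be evaluated exactly at rational points in polynomial time.

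**Lemma 3.2.** *The maps $T$ and $\Phi$ have the following properties.*

1. *$T(p)=p$ if and only if $p$ is a certificate.*
2. *$T$ and $\Phi$ are monotone.*
3. *$x\le\Phi(x)\le x+\mathbf 1$ and $\|\Phi(x)-\Phi(y)\|_\infty\le\|x-y\|_\infty$ for all $x,y$.*
4. *If $\|\Phi(x)-x\|_\infty<1/m$, then some rounding of $x$ is a certificate.*

*Proof.* 1. By Lemma 3.1, $T(p)=p$ exactly when $p$ is a $(p+\mathbf 1)$-capped certificate. No coordinate of $p$ is at this cap, so this means that $p$ is a certificate.

2\. Let $p\le p'$. By Lemma 2.3, the vector $q=\min(T(p'),p+\mathbf 1)$ is a $(p+\mathbf 1)$-capped certificate. Since $q\ge p$, Lemma 3.1 gives $T(p)\le q\le T(p')$. Integration gives the monotonicity of $\Phi$.

3\. Put $D(p)=T(p)-p\in\{0,1\}^E$. Since $\int_0^1\lfloor s+\theta\rfloor\,d\theta=s$ for every real $s$, we have
$$\Phi(x)-x=\int_0^1D(\lfloor x+\theta\mathbf 1\rfloor)\,d\theta. \tag{7}$$
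This proves the first assertion.

Adding a constant to $p$ changes neither $E(p)$ nor $M_p$, so $D(p+\mathbf 1)=D(p)$. The integrand in (7) thus has period one in $\theta$. It follows that $\Phi(x+c\mathbf 1)=\Phi(x)+c\mathbf 1$ for all real $c$. For $c=\|x-y\|_\infty$ we have $y-c\mathbf 1\le x\le y+c\mathbf 1$, and monotonicity gives $\Phi(y)-c\mathbf 1\le\Phi(x)\le\Phi(y)+c\mathbf 1$.

4\. Suppose no rounding is a certificate. By part 1, the integrand in (7) is then always a nonzero $0/1$ vector. So the coordinates of $\Phi(x)-x$ sum to at least $1$, and one of them is at least $1/m$. ∎

We now state the fixed-point result. It comes from OpenAI's search procedure [21], which Fearnley [8, Theorem 4.1] applied to general $\ell_\infty$-contractions. The formulation below is [16, Lemma 4], with the cube rescaled. We apply it only to a contraction.

**Fact 3.1.** *Let $g:[0,1]^d\to[0,1]^d$ satisfy $\|g(x)-g(y)\|_\infty\le\|x-y\|_\infty$ for all $x,y$. Suppose an oracle evaluates $g$ at dyadic points to any requested precision. For a positive integer $b$, one can compute a dyadic point $z\in[0,1]^d$ with $\|g(z)-z\|_\infty\le2^{-b}$ using a number of bit operations polynomial in $d$ and $b$. This bound includes the lengths of all queries and answers.*

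> **Algorithm 2.** Finding a popular common base.
>
> 1. Set $R=4mnW$, and define $g(z)=\Phi(Rz)/(R+1)$ on $[0,1]^E$.
> 2. Use Fact 3.1 to find $z$ with $\|g(z)-z\|_\infty\le 1/(8mR(R+1))$.
> 3. For each rounding $p$ of $Rz$, test by matroid intersection whether $E(p)$ contains a colorful base of $M_p$. If it does, return that base.
> 4. Report that no popular common base avoids $E^-$.

By Lemma 3.2(3), $g$ maps the unit cube into itself and is a contraction with factor $R/(R+1)$. So Fact 3.1 applies, and Algorithm 2 runs in time polynomial in $m$ and $\log W$.

**Correctness of the algorithm.** A base returned in line 3 avoids $E^-$, and it is popular by Lemma 2.1.

Suppose, conversely, that some popular common base avoids $E^-$. By Lemma 2.1 there is a certificate $q$ with $0\le q\le nW\mathbf 1$. Since $q$ is integral, $\Phi(q)=T(q)=q$. By monotonicity, $g$ maps the box $\{y:0\le y\le q/R\}$ into itself. The unique fixed point $z^*$ of $g$ therefore lies in this box. For $x^*=Rz^*$ we obtain
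$$\|\Phi(x^*)-x^*\|_\infty=\|(R+1)z^*-Rz^*\|_\infty\le\frac{nW}{R}=\frac1{4m}.$$

The contraction property gives $\|z-z^*\|_\infty\le(R+1)\|g(z)-z\|_\infty$. Hence $x=Rz$ satisfies $\|x-x^*\|_\infty\le1/(8m)$, and
$$\|\Phi(x)-x\|_\infty\le2\|x-x^*\|_\infty+\|\Phi(x^*)-x^*\|_\infty\le\frac1{2m}.$$
By Lemma 3.2(4), some rounding of $x$ is a certificate. So line 3 returns a base.

It remains to remove the dependence on $\log W$. We do this by compressing the input numbers, as is also done for games in [4].

**Fact 3.2** (Frank and Tardos [10]). *Given $c\in\mathbb Q^d$ and a positive integer $N$, one can compute $\bar c\in\mathbb Z^d$ with $\|\bar c\|_\infty\le2^{4d^3}N^{d(d+2)}$ such that $c\cdot y$ and $\bar c\cdot y$ have the same sign for every $y\in\mathbb Z^d$ with $\|y\|_1\le N-1$. When $\log N$ is polynomial in $d$, the computation is strongly polynomial.*

*Proof of Theorem 1.2.* Apply Fact 3.2, with $N=n+2$, to the vector of all votes. Its dimension is at most $m^2$. Each expression in (1), and each $\Delta(B,A)$, is a sum of at most $n+1$ votes, so its sign is preserved. The new votes thus satisfy (1) and define the same popular common bases. They are integers with $\log W=O(m^6)$. On these votes, Algorithm 2 uses a number of bit operations and oracle calls polynomial in $m$ alone. ∎

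## 4 Popular Colorful Forests with Weighted Voters

We prove Theorem 1.3 for an arbitrary loopless matroid on a ground set $S$. Colorful forests are the graphic case. After scaling, the weights are positive integers. Put $W=\max_vw_v$ and $E^-=\emptyset$.

**An auxiliary instance.** We use the reduction of [14]. Add to each class $\delta(v)$ a *last resort* $\ell_v$, which $v$ ranks below all other elements. Let $L$ be the set of last resorts, $E=S\cup L$, and $m=|E|$. Let $M$ be the $n$-truncation of the direct sum of the given matroid and the free matroid on $L$. Deleting last resorts is a bijection from the common bases of $M$ to the original colorful independent sets, and it preserves all votes.

For an integer $t\in[0,W]$, let $u^t$ equal $t$ on $S$ and $W$ on $L$. Let $p^t$ be the least $u^t$-capped certificate above $u^0$, and write $p^*=p^W$. Taking $e=\ell_v$ in (4) shows that
$$p(a)\ge W-w_v\qquad\text{whenever }p\ge u^0\text{ and }a\in E(p)\cap\delta(v). \tag{8}$$

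**Lemma 4.1.** *Every popular common base $A$ has a certificate $q$ with $p^*\le q\le u^W$. If a popular common base exists, then $p^*$ is a certificate.*

*Proof.* Take a certificate $q$ of $A$, and shift it so that its maximum on $A$ is $W$. Lower all larger values to $W$. The result still certifies $A$.

Call $e\notin A$ *free* if $A+e$ is independent in the direct sum before truncation. A free element can replace any element of $A$, so its level is $W$. Every last resort outside $A$ is free. So is every element that can replace a last resort in $A$. We may therefore raise all of $A\cap L$ to level $W$, and $q$ still certifies $A$.

Now $q=W$ on $L$. By (4), $q(A(v))\ge W-w_v\ge0$. Every element outside $A$ can replace some element of $A$, so its level is nonnegative as well. Thus $u^0\le q\le u^W$, and the minimality of $p^*$ gives $p^*\le q$.

For the second statement, apply Lemma 2.2(b) to $p^*\le q$, with $I$ a witness for $p^*$, $J=A$, and $X=\emptyset$. Here $Z\supseteq\{p^*=u^W\}$. So the resulting colorful set $I'\subseteq E(p^*)$ spans $I\cup\{p^*=u^W\}$ in $M_{p^*}$, and hence spans $M_{p^*}$. ∎

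It thus suffices to compute $p^*$ and run one more matroid intersection. The next lemma lets us find its values in increasing order.

**Lemma 4.2.** *(a) For every $t$, we have $p^t=\min(p^*,u^t)$.*

*(b) If $p^*$ takes a value $s$ with $0<s<W$, then for some voter $v$, either $s=W-w_v$ or $s=p^*(e)+w_v$ for some $e\in\delta(v)$.*

*Proof.* (a) Lemma 2.3 and the minimality of $p^t$ give $p^t\le\min(p^*,u^t)$.

For the converse, let $Y=\{p^t<t\}$, and let $q$ equal $p^t$ on $Y$ and $W$ elsewhere. Let $J$ be a witness for $p^t$. We claim that $J\cap Y$ is a witness for $q$ with cap $u^W$.

By (2), $J\cap Y$ spans $Y$ in $M_q$, and all other elements are at the cap. To check admissibility, take $a\in J\cap Y\cap\delta(v)$ and $e\in\delta(v)$. If $e\in Y$, inequality (4) is unchanged. Otherwise $p^t(e)>p^t(a)$, so (4) for $p^t$ forces $\mathsf{vote}(e,a)=-w_v$. Then (4) for $q$ reads $q(a)\ge W-w_v$, which holds by (8).

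This proves the claim. Hence $p^*\le q$, and $\min(p^*,u^t)\le\min(q,u^t)=p^t$.

(b) Suppose $s$ has neither form. Lower every element of level $s$ by one, obtaining $p'\ge u^0$. We show that a witness $J$ for $p^*$ is also a witness for $p'$, which contradicts minimality.

Each set $\{p'\le t\}$ has the form $\{p^*\le t'\}$, and the elements at the cap are unchanged. So the spanning condition is preserved, by (3).

Inequality (4) for $a\in J\cap\delta(v)$ can become false only if it was tight, with $p^*(a)=s\ne p^*(e)$. Tightness then excludes $\mathsf{vote}(e,a)=0$, and our assumption on $s$ excludes $\mathsf{vote}(e,a)=w_v$. If $\mathsf{vote}(e,a)=-w_v$, then $s=p^*(e)-w_v\le W-w_v$. Together with (8), this gives $s=W-w_v$, which is also excluded. ∎

> **Algorithm 3.** Computing $p^*$.
>
> 1. Set $t=0$ and $p=u^0$.
> 2. While $t<W$:
>    - Set $p\leftarrow\mathrm{Raise}(p,u^{t+1})$.
>    - Let $t'$ be the least number greater than $t$ among $W$, the numbers $W-w_v$, and the numbers $p(e)+w_v$ with $e\in\delta(v)$ and $p(e)\le t$.
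>    - Move all elements of $S$ at level $t+1$ to level $t'$, and set $t\leftarrow t'$.
> 3. Return $p$.

**Correctness and running time.** We show by induction that $p=p^t$ whenever the loop condition is tested. This is clear for $t=0$.

By Lemma 4.2(a), $p^t\le p^{t+1}\le p^t+\mathbf 1$. By Lemma 3.1, the call to Raise therefore returns $p^{t+1}$ after at most $m+1$ matroid intersections. At that point, $p$ agrees with $p^*$ on $\{p^*\le t\}=\{p\le t\}$. By Lemma 4.2(b), the least value of $p^*$ above $t$ is among the candidates for $t'$. Hence $p^*$ takes no value strictly between $t$ and $t'$, and the last step of the loop produces $\min(p^*,u^{t'})=p^{t'}$.

Each iteration starts at a different $t$, which has the form $0$, $W-w_v$, or $p^*(e)+w_v$ with $e\in\delta(v)$. So there are at most $m+n+1$ iterations. This proves the first part of Theorem 1.3.

**The polytope.** The proof of the next lemma starts from the complementary slackness argument used for equal weights in [14].

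**Lemma 4.3.** *If the preferences are weak rankings, then $p^*$ certifies every popular common base.*

*Proof.* Write $p=p^*$. Let $B$ be popular, with a certificate $q$ as in Lemma 4.1. Let $A$ be a base certified by $p$.

Both bases are popular and the votes are skew-symmetric, so $\Delta(B,A)=\Delta(A,B)=0$. Thus (5) is tight, both for $(A,p)$ against $B$ and for $(B,q)$ against $A$. Consequently $A$ and $B$ both minimize $p$ and $q$ over the bases of $M$, and for every $v$,
$$p(A(v))-p(B(v))=\mathsf{vote}(B(v),A(v))=q(A(v))-q(B(v)). \tag{9}$$

Let $Z=\{p=q\}$. By (9), $A(v)\in Z$ if and only if $B(v)\in Z$. In that case $B(v)\in E(p)$ by Lemma 2.2(a).

Let $U$ be the set of the remaining voters. For $v\in U$ we have $p(B(v))<q(B(v))\le W$. By (8) and (9), $\mathsf{vote}(B(v),A(v))>-w_v$, so this vote is nonnegative.

Both $A$ and $B$ minimize $(W+1)p+q$ over the bases of $M$, so they have the same multiset of weights under this function. Since $0\le q\le W\mathbf 1$, the weight of $e$ determines the pair $(p(e),q(e))$. Hence $p(A\setminus Z)=p(B\setminus Z)$. By (9), the votes of the voters in $U$ sum to zero, so each of them is zero.

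For $v\in U$, the elements $A(v)$ and $B(v)$ are therefore tied and have the same $p$-level. In a weak ranking, tied elements compare identically with every element. So $A(v)\in E(p)$ implies $B(v)\in E(p)$. ∎

By Lemmas 2.1 and 4.3, the popular common bases are exactly the colorful bases of $M_{p^*}$ contained in $E(p^*)$. Their convex hull is the face of the common base polytope on which $x_e=0$ for $e\notin E(p^*)$ and $p^*\cdot x$ equals the minimum $p^*$-weight of a base of $M$. Weighted matroid intersection optimizes over this face. Projecting out the last resorts completes the proof of Theorem 1.3.

## 5 Popular Assignments and Mean-Payoff Games

To prove Theorem 1.4, we reduce from the *max-atom* problem [3], which is polynomial-time equivalent to deciding mean-payoff games [2, 19]. After negating the variables, it asks whether integers $x_1,\dots,x_N$ satisfy a given system of *atoms*
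$$x_i\ge\min(x_j,x_k)+c,$$
where each constant $c$ is an integer written in binary. By adding the atoms $x_i\ge\min(x_i,x_i)$, we may assume that every variable occurs on some left-hand side.

Let $C=1+\max|c|$ and $H=NC$. A satisfiable system has a solution in which any two values differ by at most $H$. Indeed, take a solution, fix in each atom a variable attaining the minimum, and shrink all gaps larger than $C$ to $C$, as in the proof of Lemma 2.1.

In an assignment instance, we identify the edges at a voter with the objects she accepts. Here $M$ is the partition matroid whose classes are the edges at each object. By Lemma 2.1, an assignment $A$ is popular if and only if the objects have integer prices $\pi$ with
$$\pi(A(v))\ge\pi(o)+\mathsf{vote}(o,A(v))\qquad\text{for every voter $v$ and every object $o$ she accepts.} \tag{10}$$
To obtain prices from a certificate, give each object the level of its edge in $A$. For the converse, give each edge the price of its object.

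**The construction.** For each atom $x_i\ge\min(x_j,x_k)+c$, create six objects $z,y_1,y_2,y_3,o_1,o_2$. Let $O_j$ be the set of the $z$-objects of all atoms with left-hand side $x_j$. Each atom also has the following six voters. A set $O_j$ in a list is ranked in an arbitrary strict order.

| Voter | Weight | Ranking |
|---|---|---|
| $g_1,g_2$ | $C$ | $y_1\succ y_2\succ y_3$ |
| $g_3$ | $C$ | $z\succ y_1\succ y_2\succ y_3$ |
| $h$ | $C+c$ | $o_2\succ y_3$ |
| $s$ | $H$ | $o_1\succ o_2\succ O_j$ |
| $s'$ | $H$ | $o_1\succ o_2\succ O_k$ |

All weights are positive. The pair $s,s'$ selects a term of the minimum, much as a two-cycle selects an endpoint in the vertex cover reductions of [13, 14]. We show that a popular assignment exists exactly when the system is satisfiable.

**From an assignment to a solution.** Let $A$ be popular. If some $g_3$ does not receive her object $z$, then $g_1,g_2,g_3$ share $y_1,y_2,y_3$. Moving the holders of $y_2$ and $y_3$ up one place, and the holder of $y_1$ to $y_3$, would defeat $A$. So every $z$ goes to its own $g_3$. It follows that in each gadget $s$ and $s'$ share $o_1$ and $o_2$, and $h$ receives $y_3$.

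Take prices satisfying (10), and set $x_j=\max_{o\in O_j}\pi(o)$ for each $j$. Fix an atom, and assume by symmetry that $s$ holds $o_1$. Applying (10) to $g_3,h,s',s$ in turn gives
$$x_i\ge\pi(z)\ge\pi(y_3)-C\ge\pi(o_2)+c\ge\pi(o_1)+H+c\ge x_j+c.$$
Thus every atom is satisfied.

**From a solution to an assignment.** Take a solution whose values differ by at most $H$. Fix an atom, and assume by symmetry that $x_j\le x_k$. Assign and price its objects as follows.

| Voter | $g_1$ | $g_2$ | $g_3$ | $h$ | $s$ | $s'$ |
|---|---|---|---|---|---|---|
| Object | $y_1$ | $y_2$ | $z$ | $y_3$ | $o_1$ | $o_2$ |
| Price | $x_j+c$ | $x_j+c+C$ | $x_i$ | $x_j+c+C$ | $x_j-H$ | $x_j$ |

Every object in $O_j$ has price $x_j$, and every object in $O_k$ has price $x_k$. We check (10).

- Voters $g_1$ and $g_3$ hold their first choices and need a price of at least $x_j+c$. For $g_3$, this is the inequality of the atom.
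- Voter $g_2$ has $\pi(y_2)=\pi(y_1)+C$ and $\pi(y_2)\ge\pi(y_3)-C$.
- Voter $h$ has $\pi(y_3)=\pi(o_2)+(C+c)$.
- Voter $s$ holds her first choice, and all her other objects have price $x_j=\pi(o_1)+H$.
- Voter $s'$ has $\pi(o_2)=\pi(o_1)+H$ and $\pi(o_2)=x_j\ge x_k-H$.

Hence the assignment is popular, and Theorem 1.4 follows. ∎

## 6 Conclusions

Popular arborescences and popular common bases can be found in strongly polynomial time for all votes satisfying (1). This includes weighted voters with partial order preferences, for whom the common independent set problem also has a combinatorial algorithm.

By Theorem 1.4, a fast algorithm for weighted popular assignments would give one for mean-payoff games. That reduction does not produce arborescence instances. It remains open whether Theorem 1.1 has a combinatorial proof that avoids Fact 3.1.

## References

1. D. J. Abraham, R. W. Irving, T. Kavitha, and K. Mehlhorn. Popular matchings. *SIAM J. Comput.* 37, 2007.
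2. A. Atserias and E. Maneva. Mean-payoff games and the max-atom problem. Manuscript, 2009.
3. M. Bezem, R. Nieuwenhuis, and E. Rodríguez-Carbonell. The max-atom problem and its relevance. *LPAR*, 2008.
4. C. Comin. Explicit strongly polynomial bounds for mean-payoff and parity games. arXiv:2612.09645.
5. M. G. Crandall and L. Tartar. Some relations between nonexpansive and order preserving mappings. *Proc. Amer. Math. Soc.* 78, 1980.
6. G. Csáji. Popular matchings under preference variation and an algorithm for popular common bases with integral comparison margins. arXiv:2310.14288.
7. G. Csáji, T. Király, K. Takazawa, and Y. Yokoi. Popular maximum-utility matchings with matroid constraints. arXiv:2407.09798.
8. J. Fearnley. How OpenAI solved the $L_\infty$-norm contraction problem in polynomial time. arXiv:2612.02217.
9. A. Frank. A weighted matroid intersection algorithm. *J. Algorithms* 2, 1981.
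10. A. Frank and É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica* 7, 1987.
11. Y. Iwamasa, Y. Kobayashi, R. Mahara, and K. Takazawa. A matroid generalization of weighted popular matching: characterization and algorithm. arXiv:2610.17744.
12. T. Kavitha, T. Király, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. The popular assignment problem: when cardinality is more important than popularity. *SODA*, 2022.
13. T. Kavitha, T. Király, J. Matuschke, I. Schlotter, and U. Schmidt-Kraepelin. Popular branchings and their dual certificates. *Math. Program.* 192, 2022.
14. T. Kavitha, K. Makino, I. Schlotter, and Y. Yokoi. Arborescences, colorful forests, and popularity. *SODA*, 2024; arXiv:2310.19455. Journal version: Popular arborescences and their matroid generalization. *ACM Trans. Algorithms* 21(2), 2025.
15. L. Lovász. Submodular functions and convexity. In *Mathematical Programming: The State of the Art*, Springer, 1983.
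16. T. Lu, H. Xiao, and Q. Fang. A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions. arXiv:2611.35463.
17. R. M. McCutchen. The least-unpopularity-factor and least-unpopularity-margin criteria for matching problems with one-sided preferences. *LATIN*, 2008.
18. J. Mestre. Weighted popular matchings. *ACM Trans. Algorithms* 10(1), 2014.
19. R. H. Möhring, M. Skutella, and F. Stork. Scheduling with AND/OR precedence constraints. *SIAM J. Comput.* 33, 2004.
20. K. Natsui and K. Takazawa. Finding popular branchings in vertex-weighted digraphs. arXiv:2110.03460.
21. OpenAI. Strongly polynomial linear programming. Preprint, 2026.
22. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
23. U. Zwick and M. Paterson. The complexity of mean payoff games on graphs. *Theoret. Comput. Sci.* 158, 1996.
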